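# Delay Time and Nucleation Point in the Photogeneration of a Soliton Pair in Polyacetylene

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform lattice oscillation that precedes the formation of a photogenerated soliton pair is studied analytically in the SSH model, with the electrons obeying the time dependent Schrödinger equation. The ring is long, and the phonon frequency is comparable to the photoinduced shift of the gap. For a weak local disorder of strength $V$, the uniform stage is proved to last a time proportional to $\ln(1/|V|)$, with a coefficient given by the root of a cubic equation. The time is twice as long for a site type disorder as for a bond type disorder. The shape and sign of the emerging distortion are also obtained. The dimerization is weakened at a site type disorder of either sign and at a mismatch-type bond. For a match-type bond, the nearest minimum lies at a distance proportional to the square root of the ring size.

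**Keywords:** polyacetylene, photogeneration of soliton, modulational instability, site-type disorder, bond-type disorder, nonadiabatic dynamics

## 1. Introduction

An electron-hole pair in *trans*-polyacetylene does not remain a band excitation. Using the Su-Schrieffer-Heeger (SSH) model [1], Su and Schrieffer [2] predicted that the lattice converts it into a soliton and an antisoliton. Charged solitons are indeed observed within about 250 fs [3]. The relaxation has been studied in the SSH model [4, 5], with electron interactions [6], and in incommensurate chains [7].

Hirano and Ono [8] simulated the process without the adiabatic approximation, starting from band-edge states on a ring with one weak defect. The lattice first oscillated uniformly. A soliton pair then grew from a point that depended on the type of the defect. The uniform stage was longer for a weaker defect, and longer for a site defect than for a bond defect. They gave no quantitative analysis of its duration, and we know of no later one.

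In the present work we derive the duration of this stage and the distortion that ends it, for the initial value problem of ref. 8. The mechanism is a modulational instability, of the kind known for Langmuir waves [9]. It reflects the absence of a self-trapping barrier in one dimension [10], and it differs from the parametric decay of uniform oscillations after a quench [11, 12].

A logarithmic delay is expected of any linear instability, and our passage from linear to nonlinear growth follows the method of Guo and Strauss [13]. The new results are the growth rate, the relation between the two types of disorder, and the nucleation rule. All three come with error bounds. The filled band is treated dynamically, and the uniform motion is not assumed to be periodic. The later motion of the solitons is outside our scope.

Section 2 sets up the model. The results are stated, proved and compared with ref. 8 in §3, and their limits are discussed in §4.

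## 2. Model and Method of Analysis

We put $\hbar=1$ and consider $N$ electrons on a ring of $N$ sites, with $N$ a multiple of four. The transfer integrals are $\tau_n=t_0-\alpha(u_{n+1}-u_n)$, so that $\sum_n\tau_n=Nt_0$. After the orbitals are multiplied by the periodic signs $+,-,-,+$, the one-electron Hamiltonian is
$$h(\tau)=\sum_n(-1)^n\tau_n\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big).$$
A site type disorder adds $H'=V|n_0\rangle\langle n_0|$. A bond type disorder adds $H'=Vh(e)$, with $e_n=\delta_{n,n_0}$.

Define the bond order $b$ by $\sum_nx_nb_n(\rho)=-{\rm Tr}\,h(x)\rho$. The equations integrated in ref. 8 are
$$\ddot\tau=-\omega_Q^2D[\tau-g\,b(\rho)],\qquad i\dot\rho=[h(\tau)+H',\rho].\tag{1}$$
Here $g=\alpha^2/K$, $\omega_Q^2=4K/M$ and $(Dx)_n=(2x_n-x_{n+1}-x_{n-1})/4$, where $K$ is the spring constant and $M$ the mass of a CH unit. The spin-summed density matrix is
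$$\rho=2P+|\psi_{\rm c}\rangle\langle\psi_{\rm c}|-|\psi_{\rm v}\rangle\langle\psi_{\rm v}|.$$
At $t=0$ the lattice is at rest in the dimerized ground state, continued to $V\ne0$. The operator $P$ then projects on the valence band, and $\psi_{\rm c}$, $\psi_{\rm v}$ are the two band-edge eigenstates, all in the presence of $H'$.

**Ground state.** Let $\langle n|k\rangle=N^{-1/2}e^{ik(n-n_0)}$ and $\langle n|\bar k\rangle=(-1)^n\langle n|k\rangle$, with $k\in(2\pi/N)\mathbb Z$ and $-\pi/2<k\le\pi/2$. For $\tau_n=t_0+(-1)^n\delta$, the Hamiltonian splits into blocks
$$h_k=2\delta\cos k\,\sigma_z+2t_0\sin k\,\sigma_y$$
with eigenvalues $\pm E_k$. The half gap is $\Delta=2\delta$.

Write $\langle\cdots\rangle$ for the average over $k$. We assume $0<g<t_0$. The gap equation $4g\langle\cos^2k/E_k\rangle=1$ then has a root $\delta_0$, which tends to a point inside $(0,t_0)$ as $N\to\infty$. At this root we put $\varepsilon_k=E_k-\Delta_0$, which is of order $k^2$.

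We expand lattice distortions in optical and acoustic amplitudes,
$$x_n=\sum_qe^{iq(n-n_0)}\big[(-1)^no_q+a_q\big],$$
and call $(o_q,a_q)$ the sector $q$. In this sector $D={\rm diag}(\cos^2\frac q2,\sin^2\frac q2)$.

The static energy is $W(\tau)=\sum_n(\tau_n-t_0)^2/2g-{\rm Tr}|h(\tau)|$. Let $\mathcal K$ be $g$ times its Hessian at the ground state. Direct differentiation gives
$$\mathcal K_0=1-(1-\kappa)vv^{\rm T},\qquad v=(1,-\delta_0/t_0)^{\rm T},\qquad \kappa=16g\delta_0^2\langle\cos^4k/E_k^3\rangle<1.\tag{2}$$
Since $E_k$ increases with $|k|$, the determinant $\det\mathcal K_0=16g\delta_0^2\langle\cos^2k\cos2k/E_k^3\rangle$ is positive.

For $q\ne0$ we use a concavity argument of the Kennedy-Lieb type [14]. Let $h_0$ be the ground state Hamiltonian. The inequality ${\rm Tr}|h|\le\frac12{\rm Tr}(|h_0|+h^2|h_0|^{-1})$ and the gap equation show that a distortion with $\sum x_n=0$ raises $W$ by at least
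$$\tfrac12\langle\cos2k/E_k\rangle\sum_n(x_n+x_{n+1})^2 .$$
Hence $\mathcal K_q\ge cq^2$. The electronic gap gives $\mathcal K_q=\mathcal K_0+O(q)$, so $\mathcal K_q\ge c>0$ uniformly in $q$ and $N$. In particular, the initial state depends smoothly on small $V$.

**Symmetry.** Charge conjugation, $\psi_n\to(-1)^n\psi_n^*$, was applied to photogeneration in ref. 15. Along any lattice path, it maps solutions of the Schrödinger equation with site potential $V$ to solutions with $-V$, and it reverses the sign of $b$. It exchanges $\psi_{\rm c}$ with $\psi_{\rm v}$, and $P$ with $1-P$.

Therefore $b(\rho)$ is even in a site potential, as is the initial lattice. The lattice motion is thus exactly even in a site potential, for every $N$ and $M$. We put $p=2$ for a site disorder and $p=1$ for a bond disorder. At order $V^p$ the electron and the hole exert equal forces.

**Duration of the uniform stage.** The smoothed bond variable of ref. 8 is proportional to $(-1)^n(D\tau)_n$. Let $d_n$ be the deviation of the latter from its ring average. We define $T$ as the first time at which $\max_n|d_n|$ reaches a threshold $\eta$, and write $T_{\rm s}(V)$ and $T_{\rm b}(V)$ for the two types of disorder.

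Put $\sigma=(-1)^{n_0}$. A bond disorder is *match-type* if $\sigma V>0$, so that it reinforces the dimerization. Otherwise it is *mismatch-type*.

## 3. Results of Analysis

The relevant scales are the optical phonon frequency $\omega_0$ and the leading shift $\Lambda$ of the equilibrium half gap caused by the pair:
$$\omega_0=\sqrt\kappa\,\omega_Q,\qquad \Lambda=\frac{8g}{\kappa N},\qquad\beta=\frac\Lambda{\omega_0}.$$
In ref. 8, $\beta\simeq1.2$. Define $\gamma_*>0$ and $q_*>0$ by
$$\gamma_*^3+\gamma_*=\beta,\qquad \varepsilon_{q_*}=\gamma_*\omega_0.\tag{3}$$

**Theorem.** *Fix $t_0$, $g$ and a compact interval $I\subset(0,\infty)$. Let $N$ be sufficiently large, let $M$ be such that $\beta\in I$, and put $\zeta=N^{-1/2}\ln N$. There is $\eta_0>0$, depending on $N$ and $M$, such that the following holds for each $\eta\in(0,\eta_0]$ and all sufficiently small $V\ne0$.*

*(i) The durations are*
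$$T_{\rm s}=\frac{2+O(\zeta)}{\gamma_*\omega_0}\ln\frac{t_0}{|V|},\qquad T_{\rm b}=\frac{1+O(\zeta)}{\gamma_*\omega_0}\ln\frac{t_0}{|V|}.$$

*(ii) The difference $T_{\rm s}(V)-T_{\rm b}(V^2/t_0)$ stays bounded as $V\to0$.*

*(iii) For $|n-n_0|\le2\pi/q_*$,*
$$d_n(T)=\pm\eta\big[\cos q_*(n-n_0)+O(\zeta^{1/2})\big].$$
*The sign is positive for a match-type bond. It is negative for a mismatch-type bond and for a site disorder of either sign.*

Here and below, $C$, $c$ and the constants in $O(\cdot)$ do not depend on $N$, $V$, $\eta$ or time. Constants $C_N$ and $c_N$ may depend on $N$ and $M$. We use the slow time $s=\omega_0t$, and a prime on a function denotes $d/ds$. Note that $\omega_0$ is of order $1/N$. Unmarked norms are Euclidean for vectors and Hilbert-Schmidt for matrices.

### 3.1 Uniform oscillation

For $V=0$ the solution has the form $\tau^0_n(t)=t_0+(-1)^n\delta(t)$. The electron and the hole stay in $|0\rangle$ and $|\bar0\rangle$, which are eigenvectors for every $\delta$.

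From now on $h=h(\tau^0(t))$. Let $\bar P$ be its projector on negative energies, and put $R=P-\bar P$. Energy conservation reads
$$\frac{N\dot\delta^2}{2g\omega_Q^2}+W(\delta)-W(\delta_0)+2\,{\rm Tr}\,|h|R^2=4(\delta_0-\delta).$$
Near $\delta_0$ we have $W(\delta)-W(\delta_0)\ge cN(\delta-\delta_0)^2$. By continuity, for all times,
$$|\delta-\delta_0|\le C/N,\qquad|\dot\delta|\le C/N^2,\qquad\|R\|^2\le C/N.\tag{4}$$
Equation (1) then gives $|\ddot\delta|\le C/N^3$.

The matrix $R$ commutes with translation by two sites, so each of its rows and columns has norm $O(1/N)$. This gives the first of the following bounds, and the second follows by duality:
$$\|h(x)R\|+\|Rh(x)\|\le \frac CN\|x\|,\qquad\|b(RX)\|+\|b(XR)\|\le\frac CN\|X\|.\tag{5}$$
Both also hold with $(1-2\bar P)R$ in place of $R$.

The inverse of $[h,\cdot\,]$ on interband matrices is
$$\mathcal GX=\int_0^\infty e^{-y|h|}\big[(1-\bar P)X\bar P-\bar PX(1-\bar P)\big]e^{-y|h|}dy .$$
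It is bounded and smooth in $\delta$, both in the Hilbert-Schmidt norm and in the operator norm.

We have $i\dot R=[h,R]-i\dot\delta\,\partial_\delta\bar P$. As in the adiabatic theorem [16], put $X=\mathcal G(i\dot\delta\,\partial_\delta\bar P)$. Then $R-X$ evolves unitarily apart from the source $-i\dot X=O(N^{-3})$. Thus
$$\|R\|_{\rm op}\le C(1+s)/N^2.\tag{6}$$

### 3.2 Growth of a non-uniform distortion

Let $\tau^V(0)$ be the initial lattice in the presence of the disorder, and write
$$\tau(t)=\tau^V(0)+\tau^0(t)-\tau^0(0)+w(t),\qquad w(0)=w'(0)=0.$$
Let $\Phi(w,V)=b(\rho(t))-2b(P(0))$, with the electrons evolved along this path. Since the initial lattice balances the force of the filled band, eq. (1) is equivalent to
$$w''+\kappa^{-1}Dw=(g/\kappa)D[\Phi(w,V)-\Phi(0,0)].$$

The electronic evolution is unitary. Each derivative of $\Phi$ in the direction $w$ therefore costs at most a factor $C_N\int_0^s\|w\|$, and each derivative in $V$ a factor $C_N(1+s)$. Taylor's formula and the symmetry of §2 give
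$$\mathcal Lw=V^pF+\mathcal N,\qquad \|\mathcal N(s)\|\le C_N\Big[\int_0^s\|w\|\,ds_1+|V|^p(1+s)^p\Big]^2.\tag{7}$$
Here $\mathcal L$ collects the terms linear in $w$ and preserves the sectors. The force $F$ is independent of $w$ and $V$, and $\|F\|\le C_N(1+s)^p$. We now evaluate $\mathcal L$.

**Filled band.** The linear change $Y$ of $P$ satisfies
$$i\dot Y=[h,Y]+[h(w),P],\qquad Y=PY+YP,\qquad Y(0)=0.$$
The static response is $\bar Y=-\mathcal G[h(w),\bar P]$. The difference $Y-\bar Y$ has the source $[h(w),R]-i\,d\bar Y/dt$. By eqs. (4) and (5),
$$\|Y(s)\|\le C\|w(s)\|+C\int_0^s(\|w\|+\|w'\|)\,ds_1 .$$
Applying $\mathcal G$ to the equation of motion gives the interband part of $Y$, and the constraint gives the remaining part:
$$Y=\bar Y-\mathcal G[h(w),R]+i\omega_0(\mathcal GY)'-i\dot{\mathcal G}Y+(1-2\bar P)(RY+YR).$$
The first term gives $2g\,b(\bar Y)=(1-\mathcal K)w+O(\|w\|/N)$. The third contributes to $b$ the derivative of a quantity $O(\|Y\|/N)$. By eqs. (4) and (5), the others contribute $O((\|w\|+\|Y\|)/N)$. These estimates hold for all times.

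**Electron and hole.** Remove the phase $\exp(-i\int\Delta\,dt)$ and put $A=h-\Delta(t)$. The linear change $\psi$ of $\psi_{\rm c}$ obeys $i\dot\psi=A\psi+Jw$, where $Jw=h(w)|0\rangle$ and $\|J\|_{\rm op}\le2N^{-1/2}$. The two carriers together change $b$ by $-4\,{\rm Re}\,J^{\rm T}\psi$. In sector $q$,
$$Jw=(1+e^{-iq})\,o\,|q\rangle+(1-e^{-iq})\,a\,|\bar q\rangle.$$

Suppose first that $|q|>N^{-1/4}$. Then $\|A_q^{-1}\|\le CN^{1/2}$ and $\|(A_q^{-1})'\|\le C$. Subtracting $-A_q^{-1}Jw$ from $\psi$ shows that $\psi$ obeys the same bound as $Y$. Its force is smaller by a factor $N^{-1/2}$. For these sectors we set $\zeta_q=N^{-1/2}$.

Suppose next that $|q|\le N^{-1/4}$, and set $\zeta_q=|q|+1/N$ and $\nu=\varepsilon_q/\omega_0$. The upper eigenvector of $A_q$ is $|q\rangle+O(q)$, with eigenvalue $\varepsilon_q+O(q^2/N)$. The coupling between the instantaneous eigenvectors is $O(\dot\delta)$. The $|q\rangle$ diagonal element of the propagator from $s_1$ to $s$ is therefore
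$$e^{-i\nu(s-s_1)}+O\big(\zeta_q(1+s-s_1)\big).$$
Its main term adds $(16/N\omega_0)\int_0^s\sin\nu(s-s_1)\,o(s_1)\,ds_1$ to the optical amplitude of $b$.

**Reduced equations.** For $|q|\le N^{-1/4}$, the equation $\mathcal Lw=F$ now takes the form
$$\begin{aligned}o''+o+\kappa^{-1}(\mathcal K_0)_{12}\,a-2\beta\int_0^s\sin\nu(s-s_1)\,o(s_1)\,ds_1&=(F+r_1+r_2')_o,\\ a''&=(F+r_1+r_2')_a .\end{aligned}\tag{8}$$
For the other sectors it is $w''+\kappa^{-1}D\mathcal K_qw=F+r_1+r_2'$. In both cases the errors are linear in $w$ and satisfy
$$|r_j(s)|\le C\zeta_q\Big[|w(s)|+\int_0^s(1+s-s_1)(|w|+|w'|)\,ds_1\Big].\tag{9}$$

Without the errors, the optical exponents $z$ solve
$$(z^2+1)(z^2+\nu^2)=2\beta\nu.\tag{10}$$
The roots obey $z_-^2\le-\nu^2\le z_+^2$ and $z_-^2\le-1$. The Green function of the optical equation is
$$G(s)=\sum_\pm Z_\pm\frac{\sinh z_\pm s}{z_\pm},\qquad Z_+=1-Z_-=\frac{z_+^2+\nu^2}{z_+^2-z_-^2}\in[0,1].$$

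There is a positive root $\gamma_q=z_+$ precisely when $0<\nu<2\beta$. We put $\gamma_q=0$ otherwise. For a positive root $\gamma$, eq. (10) can be written as
$$\Big(\nu-\frac\beta{1+\gamma^2}\Big)^2=\frac{\beta^2}{(1+\gamma^2)^2}-\gamma^2 .$$
The right side decreases with $\gamma$ and has a simple zero at $\gamma_*$. The largest exponent is therefore $\gamma_*$, and it is attained at $\nu=\gamma_*$. This is the origin of eq. (3).

We call a sector *fast* if $\gamma_q\ge\frac34\gamma_*$. In fast sectors $\nu$ and $N^{1/2}|q|$ are bounded above and away from zero, and
$$(\nu-\gamma_*)^2\le C(\gamma_*-\gamma_q).\tag{11}$$
The allowed values of $\nu$ are spaced by $O(N^{-1/2})$ there, so $\max_q\gamma_q=\gamma_*+O(\zeta)$.

**Lemma 1.** *Let $\mu=\frac43\gamma_*$, or let $\mu=\frac78\gamma_*$ if the sector is not fast. On any interval $[0,s]$, the solution of $\mathcal Lw=F$ obeys*
$$\sup e^{-\mu s_1}(|w|+|w'|)\le C\sup e^{-\mu s_1}|F|.$$

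*Proof.* The formula for $G$ and its equation give $|G|+|G'|+|G''|\le C(1+s)^2e^{\gamma_qs}$. For $|q|>N^{-1/4}$, the matrix $D\mathcal K_q$ is similar to a nonnegative one through $\mathcal K_q^{1/2}$, so its Green function obeys the same bound.

Convolution with these kernels is bounded in the weighted supremum norm. We solve for $a$ and then for $o$, integrating $r_2'$ by parts. By eq. (9), the left side of the claim is at most its right side plus $C\zeta_q$ times itself. For large $N$ the last term is absorbed. ∎

**Lemma 2.** *In a fast sector let $F=(F_0,0)+\tilde F$, with $F_0\ne0$ constant and $|\tilde F|\le\theta|F_0|(1+s)^3$. Suppose $\zeta\le\theta\le c_0$, where $c_0$ is a small constant. There is a function $u(s)$, linear in $(F_0,\tilde F)$ and nowhere zero, such that $u(0)=Z_+F_0/2\gamma_q^2$ and*
$$|u'/u-\gamma_q|\le C\theta,\qquad |w|\le C|u|,\qquad|o-u|+|a|\le C\theta|u|+C|F_0|.$$

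*Proof.* In the optical equation, include $\tilde F_o$ and the term in $a$ in $r_1$. With $\gamma=\gamma_q$, define
$$u(s)=\frac{Z_+}{2\gamma}\Big[\frac{F_0}\gamma e^{\gamma s}+\int_0^se^{\gamma(s-s_1)}(r_1+\gamma r_2)_o\,ds_1\Big].$$
Put $\mu=\gamma_*/4$ and $\hat u(s)=\sup_{s_1\le s}e^{\mu(s-s_1)}|u(s_1)|$. Define $\hat w$ in the same way from $|w|+|w'|$.

Since $\hat u\ge c|F_0|e^{\mu s}$, eq. (9) and the acoustic equation bound $a$, $a'$, $r_1$ and $r_2$ by $C\theta(\hat w+\hat u)$. The function $G-Z_+e^{\gamma s}/2\gamma$ is bounded, as are its integral and its first two derivatives. Hence
$$|o-u|+|o'-\gamma u|\le C|F_0|+C\theta(\hat w+\hat u).$$
For small $c_0$ this gives $\hat w\le C\hat u$, and then $|u'-\gamma u|\le C\theta\hat u$.

As long as $\hat u\le2|u|$, we have $(\ln|u|)'\ge\gamma-2C\theta>\mu$, which implies $\hat u=|u|$. By continuity $\hat u=|u|$ for all $s$, and the claims follow. ∎

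Suppose that two forces satisfy Lemma 2 with $\theta=O(\zeta)$. Then, for all $s$,
$$\frac{u^{(2)}(s)}{u^{(1)}(s)}=\frac{F_0^{(2)}}{F_0^{(1)}}\,[1+O(\zeta)].\tag{12}$$
To see this, normalize both $F_0$ to 1. Let $\lambda$ be a complex number with $|\lambda-1|\ge C_1\zeta$, where $C_1$ is large. The force $F^{(2)}-\lambda F^{(1)}$ satisfies the lemma with $\theta=c_0$. Thus $u^{(2)}-\lambda u^{(1)}$ never vanishes, and the ratio never equals $\lambda$.

### 3.3 Force due to a static perturbation

Along the path $w=0$, the Hamiltonian is $h$ plus a static perturbation $\mathcal V$. To the required order, $\mathcal V=V|n_0\rangle\langle n_0|+V^2h(\bar x)$ for a site disorder, and $\mathcal V=Vh(\bar x)$ for a bond disorder. The vector $\bar x$ includes the relaxation of the initial lattice. We first find the force due to $h(\bar x)$ in a fast sector.

For the filled band, write $P^{\mathcal V}=\bar P^{\mathcal V}+R^{\mathcal V}$, where $\bar P^{\mathcal V}$ is the instantaneous projector of $h+\mathcal V$. Then
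$$i\dot R^{\mathcal V}=[h+\mathcal V,R^{\mathcal V}]-i\dot\delta\,\partial_\delta\bar P^{\mathcal V},\qquad R^{\mathcal V}(0)=0.\tag{13}$$
By eqs. (4) and (6), the part of $P^{\mathcal V}(t)-P^{\mathcal V}(0)$ linear in $\bar x$ has norm $O((1+s)^2\|\bar x\|/N)$.

For the carriers we use $A_k^{-1}=(h_k+\Delta)/(E_k^2-\Delta^2)$. For $k\ne0$ this gives
$$A_k(0)^{-1}=\varepsilon_k^{-1}\big[|k\rangle\langle k|+O(k)\big],\qquad\|[A_k(t)-A_k(0)]A_k(0)^{-1}\|\le \frac C{N|k|}.$$
Let $i\dot\psi=A_k\psi+j(t)$, with the stationary initial value $\psi(0)=-A_k(0)^{-1}j(0)$. Unitarity, applied to $\psi(t)-\psi(0)$, yields
$$\psi(t)=-\frac{\langle k|j(0)\rangle}{\varepsilon_k}|k\rangle+O\Big(\frac{1+s}{|k|}\|j(0)\|+\int_0^t\|j-j(0)\|\,dt_1\Big).\tag{14}$$
Taking $j=J\bar x$, where $\bar x_q=(\bar o,\bar a)$, we obtain the force
$$\frac{2\beta}\nu(\bar o,0)+O\big(N^{-1/2}(1+s)^2|\bar x_q|\big).\tag{15}$$

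### 3.4 Results for a site type disorder

We now expand to second order in $V|n_0\rangle\langle n_0|$. Subscripts denote the order, and $q$ is a fast sector.

**Filled band.** The perturbation has rank one. The contour integral for $\bar P^{\mathcal V}$ therefore shows that $\bar P_1$, $\bar P_2$ and their $\delta$-derivatives have trace norm $O(1)$. Equations (6) and (13) give in turn
$$\|R_1\|_{\rm tr}\le C(1+s)^2/N,\qquad\|R_2\|_{\rm tr}\le C(1+s)^3.$$
Every Fourier amplitude of $b(X)$ is at most $2\|X\|_{\rm tr}/N$. The filled band thus contributes $O((1+s)^3/N)$ to $F$. For the same reason $\bar x_q=2g\mathcal K_q^{-1}b(\bar P_2(0))_q=O(1/N)$, so the force (15) obeys this bound too.

**Electron.** Write $\psi_{\rm c}=|0\rangle+V\psi_1+V^2\psi_2+\cdots$, removing also the phase due to the initial level shift $V/N+O(V^2)$. In block $k\ne0$ the source of $\psi_1$ is $(|k\rangle+\sigma|\bar k\rangle)/N$. Equation (14) gives
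$$\psi_1(k)=-\frac{|k\rangle}{N\varepsilon_k}+O\Big(\frac{1+s}{N|k|}\Big).$$
In block $0$ the level shift cancels the source along $|0\rangle$, and the other component is $O((1+s)/N)$. Summing over the blocks,
$$N^{1/2}\langle n_0|\psi_1\rangle=-S+O((1+s)\ln N),\qquad S=\sum_{k\ne0}\frac1{N\varepsilon_k}.$$
The sum $S$ is positive and of order $N$.

The source of $\psi_2$ in block $q$ is accordingly $-(S/N)(|q\rangle+\sigma|\bar q\rangle)+O((1+s)N^{-1}\ln N)$. Using eq. (14) again,
$$\psi_2(q)=\frac S{N\varepsilon_q}|q\rangle+O\big((1+s)^2N^{1/2}\big).$$

The optical amplitude of the electron's bond order is $-\langle\psi_{\rm c}|Q|\psi_{\rm c}\rangle/N$, where
$$Q=\sum_ne^{-iq(n-n_0)}\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big),\qquad Q|k\rangle=[2+O(|k|+|q|)]\,|k-q\rangle.$$
The coefficient of $V^2$ in $\langle\psi_{\rm c}|Q|\psi_{\rm c}\rangle$ is therefore
$$\frac{4S}{N\varepsilon_q}+2\sum_{k\ne0,q}\frac1{N^2\varepsilon_k\varepsilon_{k-q}}+O\big((1+s)^2N^{1/2}\big).$$

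The sum is symmetric under $k\to q-k$. On the half with $|k|\le|k-q|$, we have $|\varepsilon_{k-q}^{-1}-\varepsilon_q^{-1}|\le C|k|/|q|^3$. The terms of $S$ outside this half add up to $O(1/|q|)$. Hence the sum equals $2S/(N\varepsilon_q)+O(N^{1/2}\ln N)$.

The same bounds show that the acoustic amplitude of $b$ is $O((1+s)^2)$, and $D$ multiplies it by $O(1/N)$. Adding the equal contribution of the hole, we find that Lemma 2 applies with $\theta=O(\zeta)$ and
$$F_0^{\rm s}=-\frac{2\beta}\nu\,\frac SN<0.\tag{16}$$
The first order forces of the electron and the hole cancel. At second order the defect acts on both as an attractive center, whatever the sign of $V$.

### 3.5 Results for a bond type disorder

Equilibrium of the initial state gives $\mathcal K_q\bar x_q=e_q=(\sigma,1)^{\rm T}/N$ for $q\ne0$. By eq. (2), $\mathcal K_0^{-1}=1+c_1vv^{\rm T}$ with $c_1=(1-\kappa)/\det\mathcal K_0>0$. Equation (15) shows that Lemma 2 applies with $\theta=O(\zeta)$ and
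$$F_0^{\rm b}=\frac{2\beta}{\nu N}\Big[\sigma+c_1\Big(\sigma-\frac{\delta_0}{t_0}\Big)\Big].\tag{17}$$
Since $\delta_0<t_0$, this has the sign of $\sigma$.

Reflection about the disordered bond makes $o_q(s)$ real. By Lemma 2, $|o_q-u_q|\le|u_q|/2$ for $s\ge s_0$, with $s_0$ independent of $N$. Also $u_q(s_0)=u_q(0)e^{\gamma_qs_0}[1+O(\zeta)]$. Thus $o_q$ has the sign of $F_0^{\rm b}$ at $s_0$ and never vanishes afterwards.

Equation (12) carries this conclusion over to the site disorder. For both types, in every fast sector and for $s\ge C_N$,
$$o_q={\rm sgn}(F_0)\,|u_q|\,[1+O(\zeta)].\tag{18}$$

### 3.6 End of the uniform oscillation

Let $\mathcal Lw_1=F$, and let $U(s)=\sum|u_q(s)|$, summed over the fast sectors. Lemma 2 gives
$$U'/U\ge\tfrac23\gamma_*,\qquad c_Ne^{(\gamma_*-C\zeta)s}\le U\le C_Ne^{(\gamma_*+C\zeta)s}.\tag{19}$$
By Lemma 1 the other sectors are at most $C_Ne^{7\gamma_*s/8}$. They are negligible at large $s$, and $\|w_1\|\le C_NU$.

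Suppose that $\|w-V^pw_1\|\le|V|^pU$ on $[0,s]$. Equations (7) and (19) then give, for $s_1\le s$,
$$\|\mathcal N(s_1)\|\le C_N\big(|V|^pU(s)\big)^2e^{-\frac43\gamma_*(s-s_1)}.$$
Lemma 1 with $\mu=\frac43\gamma_*$ yields
$$\|w(s)-V^pw_1(s)\|\le C_N\big(|V|^pU(s)\big)^2.\tag{20}$$
Choose $\eta_0$ so that $2C_N\eta_0\le\zeta$. While $|V|^pU\le2\eta_0$, eq. (20) is stronger than the bound we supposed, so it holds throughout that range by continuity.

By eq. (18), all fast sectors add in phase at $n_0$. The initial deformation contributes at most $C_N|V|^p$. Hence $\max_n|d_n|=|V|^pU[1+O(\zeta)]$ for $s\ge C_N$ in this range. For small $V$ the threshold cannot be reached earlier, and therefore
$$|V|^pU(\omega_0T)=\eta\,[1+O(\zeta)].\tag{21}$$

Taking the logarithm and using eq. (19) proves (i).

By eq. (12), the ratio of the functions $U$ for the two disorders stays between $c_N$ and $C_N$. Equation (21) and $U'/U\ge\frac23\gamma_*$ then prove (ii).

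For (iii), consider the sectors with $\big||q|-q_*\big|>C_2\zeta^{1/2}q_*$. If $C_2$ is large, eq. (11) and Lemma 2 show that their share of $U$ tends to zero as $s\to\infty$. In the remaining sectors, $\cos q(n-n_0)=\cos q_*(n-n_0)+O(\zeta^{1/2})$ on the stated range of $n$. Pairing $q$ with $-q$ and using eqs. (16)–(18) and (21) proves (iii). ∎

### 3.7 Comparison with the simulation

This subsection evaluates leading order formulas at the parameters of ref. 8. The numbers are estimates and are not part of the theorem.

For $N=132$, $g=0.80$ eV, $\omega_Q=0.16$ eV and $\omega_0=0.63\,\omega_Q$, we find $\Lambda\simeq0.12$ eV and $\gamma_*\omega_0\simeq0.48\,\omega_Q$. With $|V|=0.5\times10^{-3}t_0$, part (i) gives $T_{\rm s}\simeq32\,\omega_Q^{-1}$ and $T_{\rm b}\simeq16\,\omega_Q^{-1}$. The times read from the simulation were about $30\,\omega_Q^{-1}$ and $10\,\omega_Q^{-1}$. Our estimate omits additive constants, which depend on the threshold.

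At this size, with $\delta_0=0.32$ eV, eq. (10) has only two unstable wave numbers. They are $2\pi/N$, with $\gamma_q\simeq0.71$, and $4\pi/N$, with $\gamma_q\simeq0.60$. The longest wave dominates, so a match-type bond weakens the opposite point of the ring, as was observed. By part (iii), that rule is special to short rings. In long rings the nearest minimum lies at the distance $\pi/q_*$, which is of order $N^{1/2}$.

The cause of the initial period, $11\,\omega_Q^{-1}$ rather than $2\pi/\omega_0\simeq10\,\omega_Q^{-1}$, was left open in ref. 8. At weak coupling the curvature of $W$ is proportional to $1+\ln(\Delta/\Delta_0)$, and the oscillation is centered near $\Delta_0-\Lambda$. Its frequency is then about $\omega_0(1-\Lambda/2\Delta_0)$, which gives the period $11\,\omega_Q^{-1}$.

Adiabatic dynamics formally replaces $z^2+\nu^2$ by $\nu^2$ in eq. (10). This raises the largest exponent at $N=132$ from $0.71$ to about $2.2$. It offers a reason for the absence of a uniform stage in adiabatic simulations, which was noted in ref. 8.

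## 4. Concluding Remarks

The uniform oscillation after a band-edge excitation ends through a modulational instability of the electron and the hole, at the rate given by eq. (3). A bond disorder seeds the instability at first order, and a site disorder only at second order. This accounts for the factor two between the delay times, and for the fact that the sign of a site potential is irrelevant. The signs of the two seeds, eqs. (16) and (17), determine where the dimerization is weakened first.

The theorem has three limits.

- It is asymptotic. The ring is long, $\beta$ stays of order one, and $V\to0$ at fixed $N$. We have not shown that $N=132$ is within its range.
- In this limit the distortion is a wave whose phase is pinned by the defect. The theorem does not say that the minimum nearest the defect is deeper than the others.
- It follows the motion only up to a small threshold, which depends on $N$. For such a threshold the smoothed bond variable has no zero before $T$, so $T$ is a lower bound on the time of soliton formation. The subsequent growth into a soliton pair, and the choice between a free and a bound pair, still rest on simulation.

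## References

1. W. P. Su, J. R. Schrieffer and A. J. Heeger: Phys. Rev. Lett. **42** (1979) 1698; Phys. Rev. B **22** (1980) 2099.
2. W. P. Su and J. R. Schrieffer: Proc. Natl. Acad. Sci. USA **77** (1980) 5626.
3. P. B. Miranda, D. Moses, A. J. Heeger and Y. W. Park: Phys. Rev. B **66** (2002) 125202.
4. E. J. Mele: Phys. Rev. B **26** (1982) 6901.
5. A. R. Bishop, D. K. Campbell, P. S. Lomdahl, B. Horovitz and S. R. Phillpot: Phys. Rev. Lett. **52** (1984) 671.
6. R. P. Miranda, A. J. Fisher, L. Stella and A. P. Horsfield: J. Chem. Phys. **134** (2011) 244102.
7. X.-X. Zhang, D. Manske and N. Nagaosa: arXiv:2109.09895.
8. Y. Hirano and Y. Ono: *Photogeneration Dynamics of a Soliton Pair in Polyacetylene*, arXiv:cond-mat/9808274.
9. V. E. Zakharov: Sov. Phys. JETP **35** (1972) 908.
10. D. Emin and T. Holstein: Phys. Rev. Lett. **36** (1976) 323.
11. M. Dzero, E. A. Yuzbashyan and B. L. Altshuler: Europhys. Lett. **85** (2009) 20004.
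12. L. Yang, Y. Yang and G.-W. Chern: arXiv:2312.13727.
13. Y. Guo and W. A. Strauss: Commun. Pure Appl. Math. **48** (1995) 861.
14. T. Kennedy and E. H. Lieb: Phys. Rev. Lett. **59** (1987) 1309.
15. R. Ball, W. P. Su and J. R. Schrieffer: J. Phys. (Paris) Colloq. **44** (1983) C3-429.
16. T. Kato: J. Phys. Soc. Jpn. **5** (1950) 435.
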